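\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Noncommutative almost band preservers]{Almost band preservers on noncommutative K\"othe spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

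\begin{abstract}
We prove that band preserving operators are stable on every K\"othe space with Fatou norm over an arbitrary semifinite von Neumann algebra: an $\vr$-band preserving operator lies within $C\vr$ of a multiplication operator, where $C$ is an absolute constant. The algebra need not be injective, and it may act with any multiplicity. In particular, the module homomorphisms between semifinite noncommutative $L_p$ spaces are hyperreflexive, and bounded derivations from the algebra into the operators on its $L_p$ space ($1<p<\infty$) are inner. An example shows that one-sided invariance of the norm does not suffice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the stability of band preserving operators when the underlying algebra of measurable functions is replaced by a von Neumann algebra. In a K\"othe function space $X$, the bands are the subspaces $\chi_AX$, and the operators which leave all of them invariant are the multiplications by bounded functions. An operator $T\in B(X)$ is \emph{$\vr$-band preserving} ($\vr$-BP) if $\|\chi_{A^c}Tx\|\le\vr\|x\|$ whenever $x$ is supported on $A$.

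This notion is due to T.~Oikhberg and P.~Tradacete \cite{OT}, who asked when an $\vr$-BP operator must be close to a band preserving one. They obtained the bound $4\vr$ for order continuous Banach lattices, together with results for $C(K)$ spaces and for positive operators on Dedekind complete lattices with a Fatou norm. They also showed that stability can fail. Their main theorem is proved by averaging $T$ over changes of sign.

The question has an exact noncommutative counterpart. Let $M$ be a semifinite von Neumann algebra, and let $X$ be a K\"othe space over $M$, such as $L_p(M)$ or a noncommutative Orlicz or Lorentz space. The role of the bands is played by the subspaces $fX$, with $f$ a projection of $M$, and the right multiplications $R_cx=xc$ preserve them. Suppose that
\begin{equation}\label{eq:intro}
\|(1-f)Tx\|_X\le\vr\|x\|_X\qquad\text{whenever } x\in fX .
\end{equation}
Is $T$ close to some $R_c$?

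Averaging still works if $M$ is injective. This goes back to E.~Christensen \cite{Chr77} for Hilbert spaces. J.~Alaminos, J.~Extremera, M.~L.~C.~Godoy and A.~R.~Villena \cite{AEGV} proved stability for maps $L_p(M)\to L_q(M)$ when $M$ is injective, and also when $q<p$, with a constant depending on $p$ and $q$. These results do not cover operators on $L_p(M)$, $1<p<\infty$, when $M$ is, say, a free group factor. For $p=2$ the answer is positive, by the work of Christensen \cite{Chr82} and U.~Haagerup \cite{Ha83} on cyclic representations. If the algebra acts on a Hilbert space with arbitrary multiplicity, the question becomes a form of Kadison's similarity problem (see \cite{Kir,Ele}), a solution of which was recently announced by OpenAI \cite{OAI}.

Our main result (Theorem \ref{t:main}) answers the question for every semifinite $M$ and every K\"othe space with a Fatou norm. It states that \eqref{eq:intro} implies
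$$
\|T-R_c\|\le 10^7\vr\qquad\text{for some } c\in M .
$$
The same holds on $eX$, viewed as a module over $eMe$, for any projection $e$. This allows arbitrary multiplicity. Thus the stability theorem of \cite{OT} for function spaces and the Hilbert space distance estimate for semifinite algebras are both special cases, up to the value of the constant. For $L_p$ spaces over semifinite algebras, we remove the injectivity assumption from \cite{AEGV} (Theorem \ref{t:Lp}) and solve the corresponding derivation problem (Theorem \ref{t:der}). Haagerup's $L_p$ spaces over algebras of type III are not treated.

Condition \eqref{eq:intro} gives no direct control of commutators on a Hilbert space, so we do not argue by reduction to that case. We use no result of \cite{OAI}, and we claim no novelty for Hilbert spaces. Our external tools are the noncommutative Grothendieck inequality \cite{Ha85} and S.~Popa's free independence theorem \cite{Popa}. The use of Grothendieck-type inequalities in such problems comes from \cite{Chr82,Ha83}. Free independence in ultrapowers is, to our knowledge, also an ingredient of \cite{OAI}.

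Section \ref{s:basic} contains the definitions and translates the problem into one about almost balanced bilinear forms. In Section \ref{s:single} we prove that such forms are stable for the operator norm. The proof compares large positive and negative powers of a free Haar unitary. In Section \ref{s:multi} we pass to arbitrary bimodule norms: the defect of the form is arranged in decreasing order, and approximants at its different levels are glued together. The main theorem follows in Section \ref{s:stability}, and Section \ref{s:Lp} deals with $L_p$ spaces. The example in Section \ref{s:counter} shows why the norm has to be compatible with multiplication on both sides.

Scalars are complex, and we make no attempt to optimize constants. We refer to \cite{Tak} for von Neumann algebras and to \cite{DP,DPS} for spaces of measurable operators. The left and right supports of an operator $x$ are denoted by $\ell(x)$ and $\rho(x)$. A \emph{partition} of a projection is a finite family of orthogonal projections with that sum.

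\section{Basic properties of almost band preservers and almost balanced forms}\label{s:basic}

Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Denote by $\cF$ the ideal of those $x\in M$ with $\tau(\ell(x))<\infty$.

\begin{definition}
A K\"othe space over $M$ is a Banach space $X$ of $\tau$-measurable operators, containing $\cF$, such that:
\begin{enumerate}
\item if $x\in X$ and $a,b\in M$, then $axb\in X$ and $\|axb\|_X\le\|a\|\|x\|_X\|b\|$;
\item if $y\in\cF$, then $yX\subset L_1(M)$, and $x\mapsto\tau(yx)$ is bounded on $X$.
\end{enumerate}
The norm of the functional in (2) is denoted by $\|y\|_{X'}$. We say that $X$ has a Fatou norm if
$$
\|x\|_X=\sup\{|\tau(yx)|:y\in\cF,\ \|y\|_{X'}\le1\}\qquad(x\in X).
$$
\end{definition}

For $M=L_\infty(\mu)$ with $\mu$ finite, these are the usual K\"othe function spaces, and the last condition agrees with the order-theoretic one \cite[Proposition 1.b.18]{LT}. Examples with a Fatou norm include $L_p(M)$ for $1\le p\le\infty$, and the noncommutative Orlicz, Lorentz and Marcinkiewicz spaces \cite{DPS}.

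A \emph{bimodule seminorm} is a seminorm satisfying $\fp(axb)\le\|a\|\fp(x)\|b\|$. Both $\|\cdot\|_X$ and $\|\cdot\|_{X'}$ are bimodule seminorms on $\cF$. Polar decomposition shows that $\fp(x)=\fp(x^*)=\fp(|x^*|)$.

\begin{definition}
Let $X$ and $Y$ be unital contractive Banach left modules over a von Neumann algebra $N$. An operator $T\in B(X,Y)$ is $\vr$-BP if $\|(1_N-f)Tx\|\le\vr\|x\|$ whenever $f\in N$ is a projection and $x=fx$. It is BP if this holds with $\vr=0$.
\end{definition}

If $X$ is a K\"othe space over $M$ and $e\in M$ is a projection, we always regard $eX$ as a left module over $eMe$. The next estimate is known, cf.\ \cite[Proposition 2.4]{OT} and \cite{AEGV}.

\begin{proposition}\label{p:comm}
If $T$ is $\vr$-BP, then $\|T(ax)-aTx\|\le8\vr\|a\|\|x\|$ for $a\in N$. In particular, the BP operators are the bounded module homomorphisms.
\end{proposition}

\begin{proof}
For a projection $f$, the operator $fT-Tf=fT(1_N-f)-(1_N-f)Tf$ has norm at most $2\vr$. Positive contractions lie in the closed convex hull of the projections, and every contraction is a combination of four positive contractions with unimodular coefficients.
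\end{proof}

We shall approximate the form $\tau(yTx)$ by one that depends only on the product $yx$. Duality reduces this to an inequality.

\begin{lemma}\label{l:HB}
Let $Y_0,X_0$ be subspaces of an algebra, with seminorms $\fq,\fp$, and let $V$ be bilinear on $Y_0\times X_0$. Suppose that, for finite sums,
$$
\sum_iy_ix_i=0\quad\Longrightarrow\quad\Big|\sum_iV(y_i,x_i)\Big|\le K\sum_i\fq(y_i)\fp(x_i).
$$
Then there is a linear functional $\varphi$ on the algebra such that $|V(y,x)-\varphi(yx)|\le K\fq(y)\fp(x)$.
\end{lemma}

\begin{proof}
Equip $Y_0\otimes X_0$ with the projective seminorm. Restrict $V$ to the kernel of the multiplication map, and extend the restriction to a functional $V_1$ of norm at most $K$. Then $V-V_1$ factors through the multiplication map.
\end{proof}

From here to the end of Section \ref{s:multi}, we assume that $\tau(1)=1$, that $e\in M$ is a non-zero projection, and that $N=eMe$. We write $\|x\|_2=\tau(x^*x)^{1/2}$.

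\begin{definition}
A form is a bounded bilinear functional $V$ on $Me\times eM$. Its defect is
$$
\partial V(y,a,x)=V(ya,x)-V(y,ax)\qquad(a\in N).
$$
The form is $2$-continuous if $V(y_j,x_j)\to0$ for all bounded sequences with $\min\{\|y_j\|_2,\|x_j\|_2\}\to0$.
\end{definition}

A $2$-continuous form is uniformly $\|\cdot\|_2$-continuous on bounded sets.

We need the noncommutative Grothendieck inequality \cite{Ha85}. For any bounded bilinear functional $G$ on a pair of $C^*$-algebras, there are states $\psi_1,\dots,\psi_4$ such that
\begin{equation}\label{eq:groth}
|G(b,a)|\le\|G\|\big(\psi_1(b^*b)+\psi_2(bb^*)\big)^{1/2}\big(\psi_3(a^*a)+\psi_4(aa^*)\big)^{1/2}.
\end{equation}
If $G$ is separately normal on a pair of von Neumann algebras, the states can be taken normal. Applying this to $(y,x)\mapsto V(ye,ex)$, we see that separately normal forms are $2$-continuous.

\section{Almost balanced forms and the operator norm}\label{s:single}

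The following theorem is trivial for $e=1$. Its content is that the constant does not depend on how small $e$ is. Algebras of type II$_1$ are not assumed to be factors.

\begin{theorem}\label{t:single}
Suppose $N$ is of type II$_1$, and $V$ is a $2$-continuous form with $|\partial V(y,a,x)|\le\vr\|y\|\|a\|\|x\|$. Then there is a linear functional $\varphi$ on $M$ such that
$$
|V(y,x)-\varphi(yx)|\le168\,\vr\|y\|\|x\|\qquad(y\in Me,\ x\in eM).
$$
\end{theorem}

\subsection{Free subalgebras}

For the proof we need some facts on freeness over the center. Let $(\cN,\tr)$ be a tracial von Neumann algebra of type II$_1$. Let $\cN^\omega$ be its tracial ultrapower, and $\cE$ the center-valued trace of $\cN^\omega$, which extends that of $\cN$. Let $\cC\subset\cN$ be a separable unital $C^*$-subalgebra with $\cE(\cC)\subset\cC$, and put $\cC^0=\cC\cap\ker\cE$. For a von Neumann subalgebra $A\subset\cN^\omega$, put $A^0=A\cap\ker\tr$. We say that $A$ is \emph{free from} $\cC$ if
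$$
\cE(h_0a_1h_1\cdots a_nh_n)=0
$$
whenever $n\ge1$, $a_i\in A^0$, $h_1,\dots,h_{n-1}\in\cC^0$ and $h_0,h_n\in\cC$. In particular, $\cE(a)=\tr(a)1$ for $a\in A$. A unitary is \emph{Haar} if all its non-zero powers have trace zero.

Part (1) of the next lemma is a case of Popa's theorem. The other parts are standard free probability.

\begin{lemma}\label{l:free}
\begin{enumerate}
\item There is a diffuse abelian $A\subset\cN^\omega$ which is free from $\cC$.
\end{enumerate}
Let $A$ be any subalgebra free from $\cC$, and let $W\in\cC^0$ be a self-adjoint unitary.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $q\in A$ is a projection and $h\in\cC$ is positive, then
$$\|qhq\|^{1/2}\le\|\cE(h)\|^{1/2}+(\tr(q)\|h\|)^{1/2}.$$
\item If $a_i,b_i\in A^0$, then, in $L_2(\cN^\omega)$,
$$\langle a_1Wa_2\cdots Wa_k,\ b_1Wb_2\cdots Wb_k\rangle=\prod_i\tr(b_i^*a_i).$$
\item If $D\in A$ is a Haar unitary, then $WD$ is a Haar unitary, and it generates a von Neumann algebra free from $\cC$.
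\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use \cite[Theorem 0.1(a)]{Popa} in the following form. Let $Q$ be a subalgebra of a II$_1$ factor $P$, such that no corner of $Q$ embeds into $Q'\cap P$ inside $P$. Let $\mathcal X\subset P^\omega$ be a separable subspace orthogonal to $(Q'\cap P)^\omega$. Then there is a diffuse abelian $A\subset Q^\omega$ such that all alternating words in $A^0$ and $\mathcal X$ have zero expectation onto $(Q'\cap P)^\omega$.

Take $Q=\cN$ and $P=\cN*L(\mathbb Z)$. Since both free factors are diffuse, $P$ is a factor and $Q'\cap P$ is the center of $\cN$ (see \cite[Theorem 1.1]{IPP}). No corner of a type II algebra embeds into an abelian algebra. Now take $\mathcal X=\cC^0$. End letters in $\cC$ are allowed because $\cE(\cC)$ is central.

(2) Let $H$ be the $L_2$ space of the algebra generated by $A$ and $\cC$. Let $H_A$ be the closed span of the words $a_1h_1\cdots a_nh_n$ as above, and $\Pi$ the projection onto $H_A$. Centering the letters of a word, and moving central factors to its right end, shows that $\cC+H_A+\cC^0H_A$ spans a dense subspace of $H$. By freeness, $H_A^\perp$ is the closed span of $\cC+\cC^0H_A$. Thus $\cC^0H_A\subset H_A^\perp$ and $A^0H_A^\perp\subset H_A$, so that
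$$
\Pi h\Pi=\Pi\cE(h)\Pi,\qquad\Pi^\perp q\Pi^\perp=\tr(q)\Pi^\perp .
$$
It remains to note that $\|h^{1/2}q\|\le\|h^{1/2}\Pi\|+\|h\|^{1/2}\|\Pi^\perp q\|$.

(3) In $\tr(b_k^*W\cdots Wb_1^*a_1W\cdots Wa_k)$, freeness allows us to replace $b_1^*a_1$ by its trace. Use $W^2=1$ and induction.

(4) A unitary $D$ is Haar and generates an algebra free from $\cC$ if and only if
$$
\cE(h_0D^{s_1}h_1\cdots D^{s_n}h_n)=0
$$
whenever $n\ge1$, $s_i=\pm1$, $h_i\in\cC$, and $h_i\in\cC^0$ for those $0<i<n$ with $s_i\ne s_{i+1}$. For necessity, center the remaining inner letters and expand. For sufficiency, take some letters equal to $1$ and approximate by trigonometric polynomials in $D$.

When $D$ is replaced by $WD$, a letter $h_i$ at a change of sign either stays the same or becomes $Wh_iW\in\cC^0$. Hence the condition passes from $D$ to $WD$.
\end{proof}

\subsection{Comparing positive and negative powers}

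\begin{proof}[Proof of Theorem \ref{t:single}]
It suffices to prove that
\begin{equation}\label{eq:goal}
\Big|\sum_{i=1}^{m_0}V(y_i,x_i)\Big|\le168\,\vr m_0
\end{equation}
for contractions $y_i\in Me$, $x_i\in eM$ with $\sum_iy_ix_i=0$. Indeed, given an arbitrary relation, split $Ly_i\otimes x_i$ into $\lceil L\|y_i\|\|x_i\|\rceil$ equal tensors of contractions, apply \eqref{eq:goal}, divide by $L$, and let $L\to\infty$. This gives the hypothesis of Lemma \ref{l:HB}.

\smallskip
\emph{Step 1: the setting.}
Let $P\in M_{m_0}(N)$ be the support of the positive matrix $(x_ix_j^*)$. Then
\begin{equation}\label{eq:P}
\sum_jP_{ij}x_j=x_i,\qquad\sum_iy_iP_{ij}=0 .
\end{equation}
Put $m=2m_0$, and set $x_i=y_i=0$ for $m_0<i\le m$. Let $x$ be the column $(x_i)$ and $y$ the row $(y_i)$. The self-adjoint unitary $W=(2P-1)\oplus(1-2P)$ of $\cN=M_m(N)$ satisfies
\begin{equation}\label{eq:W}
\cE(W)=0,\qquad Wx=x,\qquad yW=-y .
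\end{equation}
Choose $\cC\subset\cN$ as above, containing $W$, $xx^*$, $y^*y$ and the scalar matrices. Take $A$ from Lemma \ref{l:free}(1).

Since $V$ is $2$-continuous, the formula $\lim_\omega V(y^{(n)},x^{(n)})$ extends it to $M^\omega e\times eM^\omega$. The extension, still called $V$, is $2$-continuous and obeys the same bound on the defect. Define a bounded, $2$-continuous bilinear functional on $\cN^\omega=M_m(N^\omega)$ by
$$
B(b,a)=\sum_{i=1}^mV\big((yb)_i,(ax)_i\big).
$$

Call a column $w=(w_i)_{i\le m}$ over $N^\omega$ \emph{spread} if
$$
w^*w=e,\qquad\max_i\|w_i\|\le2/\sqrt m,\qquad\|yw\|\le2,\qquad\|w^*x\|\le2 .
$$
Suppose a projection $q$ of trace $1/m$ belongs to an algebra free from $\cC$. Then $\cE(q)=1/m$, so $q$ is equivalent to the matrix unit $e_{11}$. Hence $q=ww^*$ for a column $w$ with $w^*w=e$. \emph{Both $w$ and $Ww$ are spread.} This follows from \eqref{eq:W} and Lemma \ref{l:free}(2), applied to
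$$h=xx^*,\quad y^*y,\quad me_{ii},\quad mWe_{ii}W,$$
each of which satisfies $\|\cE(h)\|\le1$ and $\|h\|\le m$.

If $w,w'$ are spread and $a,b\in N^\omega$, then
\begin{equation}\label{eq:spread}
\big|B(wbw'^*,w'aw^*)-V(yw,baw^*x)\big|\le16\vr\|a\|\|b\| ,
\end{equation}
because the difference equals $\sum_i\partial V(yw,\,bw_i'^*,\,w_i'aw^*x)$.

The algebra $A$ contains a copy of $L_\infty(\TT\times[0,1])$. Hence, for each multiple $S$ of $m$, it contains a unitary $u$ and a partition $(e_s)_{s\le S}$ of $1$ with $\tr(e_s)=1/S$ and $\tr(u^ne_s)=0$ for $n\neq0$. For $t\in\mathbb R^S$ and $k\ge1$, put
$$
d(t)=\sum_st_sue_s\in A^0,\qquad R_k(t)=d(t)\big(Wd(t)\big)^{k-1}.
$$
Let $r=(r_s)$ be independent random signs. Independently, let $\beta$ be a uniformly distributed subset of $\{1,\dots,S\}$ of size $S/m$. Put $e_\beta=\sum_{s\in\beta}e_s$, and fix a column $w_\beta$ with $w_\beta^*w_\beta=e$ and $w_\beta w_\beta^*=e_\beta$. With $v=Wd(r)$, define
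$$
\Psi(k)=\lim_S\EE\,B(v^{-k},v^k)\quad(k\in\mathbb Z),\qquad
\Lambda=\lim_S\,m\,\EE\,V(yw_\beta,w_\beta^*x).
$$
The limits are taken along a fixed free ultrafilter on the multiples of $m$. Clearly $|\Psi(k)|\le\|B\|$.

\smallskip
\emph{Step 2: the two ends of $\Psi$ are close.}
Let $I\subset\TT$ be an arc of normalized measure $1/m$, and put $\gamma_k=m|\widehat{\chi_I}(k)|^2$, so that $\sum_k\gamma_k=1$. We claim that, for every integer $L$,
\begin{equation}\label{eq:ends}
\Big|\sum_{k\in\mathbb Z}\gamma_k\big(\Psi(k+L)-\Psi(k-L)\big)\Big|\le32\vr m .
\end{equation}

Fix $S$ and $r$. By Lemma \ref{l:free}(4), $v$ is Haar and generates an algebra free from $\cC$. For $g\in L_\infty(\TT)$ we have
\begin{equation}\label{eq:fourier}
\int_\TT B\big(g(\zeta v)^*,g(\zeta v)\big)\,d\zeta=\sum_k|\widehat g(k)|^2B(v^{-k},v^k).
\end{equation}
This is clear for trigonometric polynomials. The general case follows from $2$-continuity, by taking Fej\'er means.

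For fixed $\zeta$, write $\chi_I(\zeta v)=ww^*$ with $w$ spread. If $g(z)=z^L\chi_I(z)$, then $g(\zeta v)=waw^*$ for a unitary $a\in N^\omega$. By \eqref{eq:spread}, the integrand in \eqref{eq:fourier} is within $16\vr$ of $V(yw,w^*x)$, a number which does not depend on $L$. Subtract the identities for $L$ and $-L$, multiply by $m$, average over $r$, and pass to the limit. This proves \eqref{eq:ends}.

\smallskip
\emph{Step 3: passing to small supports.}
In Steps 3 and 4, the integers $k\ge1$ and $m$ are fixed, and $o(1)$ refers to $S\to\infty$. Set
$$
\Phi_+(t)=B\big(R_k(t)^*W,WR_k(t)\big),\qquad\Phi_-(t)=B\big(WR_k(t),R_k(t)^*W\big).
$$
Since $v^k=WR_k(r)$, we have $\Psi(\pm k)=\lim_S\EE\,\Phi_\pm(r)$. We show that
\begin{equation}\label{eq:replace}
\EE\,\Phi_\pm(r)=\EE\,\Phi_\pm(\sqrt m\,r\chi_\beta)+o(1).
\end{equation}

Expand
$$
R_k(t)=\sum_{s_1,\dots,s_k}t_{s_1}\cdots t_{s_k}\,(ue_{s_1})W(ue_{s_2})\cdots W(ue_{s_k}),
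$$
and let $R_k'(t)$ be the sum of the terms with distinct indices. By Lemma \ref{l:free}(3), the words in this expansion are orthogonal, and each has $L_2$ norm $S^{-k/2}$. Therefore
$$
\|R_k(t)-R'_k(t)\|_2^2\le k^2\|t\|_\infty^{2k}/S .
$$
Also $\|R_k'(t)\|\le k^k\|t\|_\infty^k$. To see this, assign each index independently and uniformly to one of $k$ classes $I_1,\dots,I_k$. Then $R_k'(t)$ is the expectation of $k^kd(t\chi_{I_1})W\cdots Wd(t\chi_{I_k})$.

By $2$-continuity, replacing $R_k$ by $R_k'$ changes $\Phi_\pm(t)$ by $o(1)$, uniformly for $\|t\|_\infty\le\sqrt m$. Now $R_k'(t)$ is a combination of the monomials $\prod_{s\in J}t_s$ with $|J|=k$. These are orthonormal whenever the $t_s$ are independent, centered and of variance one. So, after the replacement, the expectation of $\Phi_\pm(t)$ is the same for all such distributions.

This proves \eqref{eq:replace} with $\beta$ replaced by a set $\beta'$ which contains each index independently with probability $1/m$. By adding or deleting uniformly chosen points, we can couple $\beta'$ with $\beta$ so that $\EE|\beta\triangle\beta'|\le\sqrt S$. The squared $L_2$ distance between the two corresponding values of $d(t)$ is $m|\beta\triangle\beta'|/S$. Another use of $2$-continuity gives \eqref{eq:replace}.

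\smallskip
\emph{Step 4: the two ends of $\Psi$ are nearly opposite.}
We claim that
\begin{equation}\label{eq:opposite}
|\Psi(k)-\Lambda|\le64\vr m,\qquad|\Psi(-k)+\Lambda|\le64\vr m\qquad(k\ge1).
\end{equation}

Fix $\beta$, and write $t=\sqrt m\,r\chi_\beta$, $d=d(t)$ and $R=R_k(t)$. The estimates below are uniform in $\beta$. Since $d^*d=me_\beta$, telescoping gives
$$
R^*R=me_\beta+\sum_{j=1}^{k-1}Z_j,\qquad Z_j=(d^*W)^j(me_\beta-1)(Wd)^j .
$$
Let $d'$ be obtained from an independent copy $r'$ of $r$. Then $\tr(d'^*d)=\frac mS\sum_{s\in\beta}r_sr_s'$ has modulus at most $1$ and second moment $m/S$. By Lemma \ref{l:free}(3),
$$
\|\EE_rZ_j\|_2^2=(m-1)\,\EE_{r,r'}|\tr(d'^*d)|^{2j}\le m^2/S .
$$
So $\|\EE_rR^*R-me_\beta\|_2=o(1)$. In the same way, $\|\EE_rRR^*-me_\beta\|_2=o(1)$.

Put $w=w_\beta$ and $w'=Ww$. As $R=e_\beta Re_\beta$, we can write $R=wcw^*$ with $c=c(r)\in N^\omega$. Here $\|c\|\le m^{k/2}$, and both $\EE_rc^*c$ and $\EE_rcc^*$ are within $o(1)$ of $me$ in $\|\cdot\|_2$.

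Let $g,g'\in N^\omega$ be the spectral projections of $\EE_rc^*c$ and $\EE_rcc^*$ for the interval $[0,2m]$, and put $\tilde c=g'cg$. Then $\|e-g\|_2+\|e-g'\|_2=o(1)$, whence $\|c-\tilde c\|_2=o(1)$ uniformly in $r$. Moreover,
$$
\|\EE_r\tilde c^*\tilde c\|\le2m,\qquad\|\EE_r\tilde c\tilde c^*\|\le2m .
$$
The bilinear functional
$$
G(b,a)=B(wbw'^*,w'aw^*)-V(yw,baw^*x)
$$
on $N^\omega$ does not depend on $r$, and $\|G\|\le16\vr$ by \eqref{eq:spread}. From \eqref{eq:groth} and the Cauchy--Schwarz inequality, $|\EE_rG(\tilde c^*,\tilde c)|\le64\vr m$. On the other hand,
$$
\Phi_+(t)=B(wc^*w'^*,w'cw^*)=V(yw,c^*cw^*x)+G(c^*,c).
$$
By the $2$-continuity of $V$ and $B$, we conclude that
$$
\big|\EE_r\Phi_+(t)-mV(yw,w^*x)\big|\le64\vr m+o(1).
$$

Next, $\Phi_-(t)=B(w'cw^*,wc^*w'^*)$. The same argument, with $w,w'$ interchanged and $c^*$ in place of $c$, gives
$$
\big|\EE_r\Phi_-(t)-mV(yw',w'^*x)\big|\le64\vr m+o(1).
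$$
By \eqref{eq:W}, $V(yw',w'^*x)=-V(yw,w^*x)$. Averaging over $\beta$ and using \eqref{eq:replace}, we obtain \eqref{eq:opposite}.

\smallskip
\emph{Step 5: conclusion.}
Let $L\to\infty$ in \eqref{eq:ends}. As $\Psi$ is bounded and $\sum\gamma_k=1$, \eqref{eq:opposite} yields $2|\Lambda|\le32\vr m+128\vr m$. Thus $|\Lambda|\le80\vr m$.

Let $\sigma$ be a scalar diagonal matrix of signs. All of the above applies to $(y\sigma,\sigma x,\sigma W\sigma)$, with the same $\cC$, $A$ and columns $w_\beta$. Averaging the resulting estimates over $\sigma$, we get
$$
\Big|\lim_S\,m\,\EE\sum_iV\big(y_iw_{\beta,i},\,w_{\beta,i}^*x_i\big)\Big|\le80\vr m .
$$
The $i$-th term of the sum differs from $V(y_i,w_{\beta,i}w_{\beta,i}^*x_i)$ by at most $4\vr/m$. Finally, $w_{\beta,i}w_{\beta,i}^*$ is the $(i,i)$ entry of $e_\beta$, and $m\,\EE e_\beta=1$. Hence $|\sum_iV(y_i,x_i)|\le84\vr m$, which is \eqref{eq:goal}.
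\end{proof}

\section{Almost balanced forms and bimodule norms}\label{s:multi}

We now replace the operator norm by two unrelated bimodule seminorms. Put $C_0=3\cdot10^5$.

\begin{theorem}\label{t:multi}
Let $\fp,\fq$ be bimodule seminorms on $M$. Let $V$ be a form which is normal in its first variable and satisfies $|\partial V(y,a,x)|\le\fq(y)\|a\|\fp(x)$. Then
$$
\Big|\sum_iV(y_i,x_i)\Big|\le C_0\sum_i\fq(y_i)\fp(x_i)
$$
for all finite families $y_i\in Me$, $x_i\in eM$ with $\sum_iy_ix_i=0$.
\end{theorem}

The proof requires two lemmas. In both of them, $N$ is of type II$_1$, $e$ has central support $1$, and $n$ is a fixed power of two.

Let $\cE$ now be the center-valued trace of $M$. For a projection $f$ and a number $t$, we write $\dim f\le t$ if $\cE(f)\le t\cE(e)$, and similarly for $=$ and $\ge$. When we work in a central summand $Mz$, dimension is measured relative to $ez$. We use the comparison theory of projections freely. In particular, $\cE$ is subadditive on joins, and each projection of $N$ splits into any prescribed number of equivalent ones. Also, if $f\le g$ in $N$ and $\dim f\le t\le\dim g$, there is a projection of dimension $t$ between $f$ and $g$.

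We say that numbers $\mu_1\ge\dots\ge\mu_n\ge0$ \emph{dominate} $x\in eM$ if there are projections $F_1\le\dots\le F_n\le e$ with $\dim F_k\le k/n$ and $\|(e-F_k)x\|\le\mu_k$.

The first lemma constructs a decreasing rearrangement of the defect, together with a single functional adapted to all of its levels.

\begin{lemma}\label{l:local}
For any $2$-continuous form $V$ there exist numbers $\delta_1\ge\dots\ge\delta_n\ge0$, a partition $(f_k)_{k\le n}$ of $e$ with $\dim f_k=1/n$, and a linear functional $\varphi$ on $M$, with the following properties.
\begin{enumerate}
\item There are contractions $b_k\in Mf_k$, $a_k\in f_kMf_k$, $c_k\in f_kM$ with $\partial V(b_k,a_k,c_k)\ge\delta_k/2$. The projections $\ell(b_k)$ are mutually orthogonal, and so are the projections $\rho(c_k)$.
\item If $(\mu_k)$ dominates $x\in eM$ and $(\nu_k)$ dominates $y^*\in eM$, then there is a partition $\mathcal D$ of $e$ such that
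$$
\sum_{g\in\mathcal D}|V(yg,gx)-\varphi(ygx)|\le10^5\Big(\delta_1\|y\|\|x\|+\sum_{k=1}^n\delta_k\nu_k\mu_k\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed recursively, starting from $Q_0=0$. At stage $k$, put
$$P_k=1-Q_{k-1},\qquad e_k=e-\sum_{j<k}f_j .$$
Let $\delta_k$ be the supremum of $|\partial V(b,a,c)|$ over all projections $f\le e_k$ of dimension $1/n$, and all contractions $b\in P_kMf$, $a\in fMf$, $c\in fMP_k$. Choose such $f_k,b_k,a_k,c_k$ with $\partial V(b_k,a_k,c_k)\ge\delta_k/2$, and put
$$Q_k=Q_{k-1}\vee\ell(b_k)\vee\rho(c_k).$$
Then $(\delta_k)$ is non-increasing, (1) holds, and $\dim Q_k\le2k/n$.

Call a pair $(y,x)$ \emph{$k$-admissible} if $y\in P_kMg$ and $x\in gMP_k$ for some projection $g\le e_k$ with $\dim g\le1/(2n)$. Such a pair is also $j$-admissible for $j\le k$. We claim that there are linear functionals $\varphi_k$ satisfying
\begin{equation}\label{eq:phik}
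|V(y,x)-\varphi_k(yx)|\le169\,\delta_k\|y\|\|x\|
\end{equation}
for all $k$-admissible pairs.

Fix $g_k\le e_k$ of dimension $1/(2n)$. The form $V(P_ky,xP_k)$ on $Mg_k\times g_kM$ has defect at most $\delta_k$. Let $\varphi_k$ be the functional provided for it by Theorem \ref{t:single}. Given a $k$-admissible pair with projection $g$, choose a partial isometry $s$ with $s^*s=g$ and $ss^*\le g_k$. The projection $g\vee g_k$ lies under some $f\le e_k$ of dimension $1/n$. Hence
$$
|V(ys^*,sx)-V(y,x)|=|\partial V(y,s^*,sx)|\le\delta_k\|y\|\|x\| ,
$$
and \eqref{eq:phik} follows.

To glue these functionals together, let $k_1=1$, and let $k_{j+1}$ be the least $k$ with $\delta_k<\delta_{k_j}/2$, as long as one exists. Define
$$
\varphi(t)=\varphi_1(t)+\sum_{l\ge2}(\varphi_{k_l}-\varphi_{k_{l-1}})(P_{k_l}tP_{k_l})\qquad(t\in M).
$$
Let $(y,x)$ be a $k$-admissible pair of contractions, with projection $g$. Let $j$ be the largest index with $k_j\le k$, so that $\delta_{k_j}\le2\delta_k$. For $t=yx$, the first term and the terms with $l\le j$ add up to $\varphi_{k_j}(t)$. For $l>j$, choose $s$ with $s^*s=g$ and $ss^*\le g_{k_l}$. Then
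$$P_{k_l}tP_{k_l}=(P_{k_l}ys^*)(sxP_{k_l})$$
is the product of a $k_l$-admissible pair of contractions. By \eqref{eq:phik}, the $l$-th term has modulus at most $169(\delta_{k_l}+\delta_{k_{l-1}})$. Summing the geometric series gives $|V(y,x)-\varphi(yx)|\le4\cdot169\,\delta_{k_j}$. Thus, for all $k$-admissible pairs,
\begin{equation}\label{eq:glued}
|V(y,x)-\varphi(yx)|\le1352\,\delta_k\|y\|\|x\| .
\end{equation}

Now let $x,y$ be as in (2), and let $(F_k)$ and $(F_k')$ be the projections which witness the domination. Put
$$
H_k=F_k\vee F_k'\vee(f_1+\dots+f_k)\vee\ell(xQ_k)\vee\rho(Q_ky).
$$
Then $H_1\le\dots\le H_n=e$ and $\dim H_k\le7k/n$. If $g\le e-H_k$ and $\dim g\le1/(2n)$, then $(yg,gx)$ is $k$-admissible, $\|yg\|\le\nu_k$ and $\|gx\|\le\mu_k$.

Split $H_1$ into $14$ equivalent projections. For $k=1,2,4,\dots,n/2$, split $H_{2k}-H_k$ into $28k$ equivalent projections. Together they form a partition $\mathcal D$ of $e$ into pieces of dimension at most $1/(2n)$. The pieces of $H_1$ give $1$-admissible pairs. By \eqref{eq:glued}, the sum in (2) is at most
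$$
1352\Big(14\,\delta_1\|y\|\|x\|+28\sum_{k=1,2,4,\dots,n/2}k\,\delta_k\nu_k\mu_k\Big).
$$
By monotonicity, the dyadic sum is at most $2\sum_{k=1}^n\delta_k\nu_k\mu_k$. Since $1352\cdot56<10^5$, we are done.
\end{proof}

The second lemma provides singular values which are constant on pieces of the center.

\begin{lemma}\label{l:sing}
Given $x\in eM$ and $\eta>0$, there are a partition $\cZ$ of $1$ into central projections, and numbers $\|x\|\ge\mu_1^z\ge\dots\ge\mu_n^z\ge0$ for $z\in\cZ$, such that:
\begin{enumerate}
\item $(\mu_k^z+\eta)_k$ dominates $zx$ in $Mz$;
\item $\fp\big(\sum_{z,k}\mu_k^zf_k^z\big)\le\fp(x)$ for every bimodule seminorm $\fp$, whenever each $(f_k^z)_{k\le n}$ is a partition of $ez$ into equivalent projections.
\end{enumerate}
Both properties are preserved when $\cZ$ is refined.
\end{lemma}

\begin{proof}
Let $h=|x^*|\in N$. Choose spectral projections $0=G_0\le\dots\le G_J=e$ of $h$, and numbers $\|x\|\ge\alpha_1>\dots>\alpha_J\ge0$, so that $h'=\sum_j\alpha_j(G_j-G_{j-1})$ satisfies $h'\le h\le h'+\eta e$. Write $\cE(G_j)=\theta_j\cE(e)$ with $\theta_j$ central. Choose $\cZ$ so that, for each $z\in\cZ$, every $\lfloor n\theta_j\rfloor$ is a constant $k_j$ on $z$.

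Fix $z$. For $k_{j-1}<k\le k_j$, put $\mu_k^z=\alpha_j$, and choose $F_k^z$ of dimension $k/n$ with $G_{j-1}z\le F_k^z\le G_jz$. We make the choice increasing in $k$, and put $F_0^z=0$. Then
$$\|(ez-F_k^z)x\|\le\|(e-G_{j-1})h\|\le\mu_k^z+\eta,$$
which is (1).

The operator $h''=\sum_{z,k}\mu_k^z(F_k^z-F_{k-1}^z)$ commutes with $h'$, and $0\le h''\le h'$. So $h''$ is the product of a contraction and $h'$. Likewise $h'$ is the product of a contraction and $h$. Hence $\fp(h'')\le\fp(h)=\fp(x)$. The operator in (2) is unitarily conjugate to $h''$. The same construction works for any refinement of $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi}]
We first reduce to a $2$-continuous form. Define $U:M\to M_*$ by $\langle Ux,y\rangle=V(ye,ex)$. By \eqref{eq:groth}, $U$ factors through a Hilbert space, so $U^{**}(M^{**})\subset M_*$. Let $z_0\in M^{**}$ be the central projection which supports the normal functionals. The form $V_0(y,x)=\langle U^{**}(z_0x),y\rangle$ is separately normal, hence $2$-continuous.

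Take a net of contractions $a_\alpha\in N$ converging to $z_0e$ in $\sigma(M^{**},M^*)$. Then $a_\alpha\to e$ in $\sigma(M,M_*)$, and therefore
$$
V(y,x)-V_0(y,x)=\lim_\alpha\partial V(y,a_\alpha,x),\qquad
\partial V_0(y,a,x)=\lim_\alpha\partial V(y,a,a_\alpha x).
$$
So $V_0$ satisfies the hypothesis, and $|V(y,x)-V_0(y,x)|\le\fq(y)\fp(x)$. At the cost of adding $1$ to the constant, we may assume that $V$ is $2$-continuous.

For a unitary $s\in N$, the hypothesis gives $|V(ys^*,sx)-V(y,x)|\le\fq(y)\fp(x)$. Averaging over $s=\sum_{g\in\mathcal D}\pm g$, we obtain, for any partition $\mathcal D$ of $e$,
\begin{equation}\label{eq:pinch}
\Big|V(y,x)-\sum_{g\in\mathcal D}V(yg,gx)\Big|\le\fq(y)\fp(x).
\end{equation}
We may cut $M$ down by the central support of $e$. By \eqref{eq:pinch}, at a further cost of $1$, we may treat the type I and type II$_1$ summands of $N$ separately and add the two constants.

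Suppose $N$ is of type I. Then it has an amenable group of unitaries with weak$^*$ dense span. For instance, take the group generated by the central unitaries and by finite groups spanning the scalar matrices in the homogeneous summands. Let $\widetilde V(y,x)$ be an invariant mean of $V(ys^*,sx)$ over this group. Then $|\widetilde V(y,x)-V(y,x)|\le\fq(y)\fp(x)$. The form $\widetilde V$ is $2$-continuous, so $\partial\widetilde V=0$ by Kaplansky's density theorem. With $P$ as in \eqref{eq:P},
$$
\sum_i\widetilde V(y_i,x_i)=\sum_{i,j}\widetilde V(y_i,P_{ij}x_j)=\sum_{i,j}\widetilde V(y_iP_{ij},x_j)=0 .
$$
This settles the type I case, with constant $1$.

Now suppose $N$ is of type II$_1$. Fix $n$ and $\eta$. Apply Lemma \ref{l:sing} to all the $x_i$ and $y_i^*$, with a common partition $\cZ$, to get numbers $\mu_{ik}^z$ and $\nu_{ik}^z$. Then apply Lemma \ref{l:local} in each $Mz$, and mark the resulting objects with the superscript $z$.

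For non-negative numbers $\mu_k^z,\nu_k^z$ and independent random signs $r_k^z$, put
$$
b=\sum_{z,k}r_k^z\nu_k^zb_k^z,\qquad a=\sum_{z,k}a_k^z,\qquad c=\sum_{z,k}r_k^z\mu_k^zc_k^z .
$$
Then $\|a\|\le1$, and
\begin{equation}\label{eq:test}
\sum_{z,k}\delta_k^z\nu_k^z\mu_k^z\le2\sum_{z,k}\nu_k^z\mu_k^z\,\partial V(b_k^z,a_k^z,c_k^z)=2\,\EE\,\partial V(b,a,c).
\end{equation}
The $c_k^z$ have orthogonal left supports and orthogonal right supports. Thus $c$ is the product of $\sum\mu_k^zf_k^z$ and the contraction $\sum r_k^zc_k^z$. A similar factorization holds for $b$.

We use \eqref{eq:test} with three choices of coefficients. First take $\mu_{ik}^z$ and $\nu_{ik}^z$, and apply Lemma \ref{l:sing}(2). Next take all coefficients equal to $1$. Finally take them equal to $1$ for $k=1$, and to $0$ otherwise. This gives
$$
\sum_{z,k}\delta_k^z\nu_{ik}^z\mu_{ik}^z\le2\fq(y_i)\fp(x_i),\qquad
\sum_{z,k}\delta_k^z\le4\|V\|,\qquad
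\sum_z\delta_1^z\le4\kappa_n ,
$$
where $\kappa_n$ is the supremum of $|V(y,x)|$ over contractions with $\|x\|_2^2\le1/n$. By $2$-continuity, $\kappa_n\to0$.

Put $\varphi(t)=\sum_z\varphi^z(zt)$. For each $i$, apply Lemma \ref{l:local}(2) to $zy_i,zx_i$ in every $Mz$, and apply \eqref{eq:pinch} to the union of the resulting partitions. We obtain
\begin{align*}
|V(y_i,x_i)-\varphi(y_ix_i)|\le{}&(1+2\cdot10^5)\,\fq(y_i)\fp(x_i)\\
&+4\cdot10^5\Big(\kappa_n\|y_i\|\|x_i\|+\eta\|V\|\big(\|y_i\|+\|x_i\|+\eta\big)\Big).
\end{align*}
Sum over $i$, use $\sum_i\varphi(y_ix_i)=0$, and let $\eta\to0$ and $n\to\infty$. Including the earlier reductions, the constant is $4+2\cdot10^5\le C_0$.
\end{proof}

\section{Stability on noncommutative K\"othe spaces}\label{s:stability}

We return to a general semifinite algebra $(M,\tau)$, and come to the main result.

\begin{theorem}\label{t:main}
Let $X$ be a K\"othe space with a Fatou norm over a semifinite von Neumann algebra $M$, and let $e\in M$ be a projection. If $T\in B(eX)$ is $\vr$-BP, then there exists $c\in M$ such that
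$$
\|Tx-xc\|_X\le10^7\vr\|x\|_X\qquad(x\in eX).
$$
\end{theorem}

We first record the semifinite form of Theorem \ref{t:multi}. It does not require $T$ to be bounded for the norm of $X$.

\begin{lemma}\label{l:semi}
Let $X,Y$ be K\"othe spaces over $M$, and let $T:e\cF\to eY$ be linear. Suppose that $T$ is bounded on $(eMf,\|\cdot\|)$ for every projection $f\in\cF$, and that
$$
\|T(ax)-aTx\|_Y\le\kappa\|a\|\|x\|_X\qquad(a\in eMe,\ x\in e\cF).
$$
Then there is a linear functional $\varphi$ on $\cF$ such that
$$
|\tau(yTx)-\varphi(yx)|\le C_0\kappa\|y\|_{Y'}\|x\|_X\qquad(y\in\cF e,\ x\in e\cF).
$$
\end{lemma}

\begin{proof}
Consider a finite relation $\sum_iy_ix_i=0$. Let $e_0\le e$ be the join of the projections $\rho(y_i)$ and $\ell(x_i)$. Let $f$ be the join of $e_0$ and the projections $\ell(y_i)$, $\rho(x_i)$. Then $\tau(f)<\infty$. On $fMe_0\times e_0Mf$, the functional $V(y,x)=\tau(yTx)$ is bounded, and it is normal in $y$ because $fTx\in L_1(M)$. Apply Theorem \ref{t:multi} in $fMf$, with $\fq=\|\cdot\|_{Y'}$ and $\fp=\kappa\|\cdot\|_X$. This verifies the hypothesis of Lemma \ref{l:HB}.
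\end{proof}

Let $\cP$ be the set of projections in the ideal $\operatorname{span}(\cF e\cF)$ of $M$. It is directed upwards, since $f\vee g-f\precsim g$. By polar decomposition, it contains $\rho(x)$ for $x\in e\cF$ and $\ell(y)$ for $y\in\cF e$. Each $f\in\cP$ can be written as a finite sum
\begin{equation}\label{eq:frame}
f=\sum_jy_jx_j,\qquad y_j\in\cF e,\quad x_j\in e\cF .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $K=8C_0\vr$. By Proposition \ref{p:comm} and Lemma \ref{l:semi}, there is a linear functional $\varphi$ with
$$
|\tau(yTx)-\varphi(yx)|\le K\|y\|_{X'}\|x\|_X\qquad(y\in\cF e,\ x\in e\cF).
$$
We have to replace $\varphi$ by an element of $M$.

Fix $f\in\cP$. By \eqref{eq:frame}, $\varphi(t)=\sum_j\varphi((ty_j)x_j)$ for $t\in fMf$, so $\varphi$ is bounded on $fMf$. Write its normal part as $t\mapsto\tau(tc_f)$, with $c_f\in L_1(fMf)$. For $y\in fMe$ and $x\in eMf$, the functional $a\mapsto\tau(ayTx)-\varphi(ayx)$ on $fMf$ has norm at most $K\|y\|_{X'}\|x\|_X$. The same is true of its normal part. Evaluating that part at $a=f$, we get
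\begin{equation}\label{eq:cf}
|\tau(yTx)-\tau(yxc_f)|\le K\|y\|_{X'}\|x\|_X .
\end{equation}

Next we show that $\|c_f\|\le\|T\|+K$. Suppose that the spectral projection $g$ of $|c_f^*|$ for an interval $[s,t]$, $0<s<t<\infty$, is non-zero. By \eqref{eq:frame}, $eMg\ne0$, so there is a non-zero $x\in eMg$. Then $xc_f\in eMf$, and $\tau(yxc_f)=\tau((fye)xc_f)$ for every $y\in\cF$. Since the norm is Fatou, \eqref{eq:cf} gives
$$\|xc_f\|_X\le(\|T\|+K)\|x\|_X .$$
On the other hand, $gc_fb=g$ for some $b\in M$ with $\|b\|\le1/s$, so $s\|x\|_X\le\|xc_f\|_X$. Thus $s\le\|T\|+K$, as required.

Let $c\in M$ be a weak$^*$ cluster point of the net $(c_f)_{f\in\cP}$, and put $S=T-R_c$. By \eqref{eq:cf} and the Fatou condition, $\|Sx\|_X\le K\|x\|_X$ for $x\in e\cF$.

Finally, let $x\in eX$ and $y\in\cF e$, and put $g=\rho(y)$. Let $g_j$ be the spectral projection of $|(gx)^*|$ for $[0,j]$, taken in $gMg$. Then $g_j\uparrow g$ and $g_jx\in e\cF$. As $S$ is $\vr$-BP,
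$$
\|g_jSx\|_X\le\|S(g_jx)\|_X+\|g_jS((e-g_j)x)\|_X\le(K+\vr)\|x\|_X .
$$
Since $gSx\in L_1(M)$, we have $\tau(yg_jSx)\to\tau(ySx)$. Using the Fatou condition once more, we conclude that $\|S\|\le K+\vr\le10^7\vr$.
\end{proof}

\begin{remark}
The Fatou condition cannot be omitted, even for $M=\ell_\infty$. This is shown by the renormings of $\ell_\infty=C(\beta\mathbb N)$ in \cite[Remark 6.5]{OT}.
\end{remark}

\begin{remark}
In contrast with the commutative case, $c$ cannot in general be chosen to depend linearly on $T$. For $X=L_2(M)$, such a choice would give a bounded projection of $B(L_2(M))$ onto $M'$. No such projection exists when $M$ is a free group factor \cite{HP}.
\end{remark}

\section{$\vr$-BP operators on noncommutative $L_p$ spaces}\label{s:Lp}

A subspace $\mathcal S\subset B(X,Y)$ is \emph{hyperreflexive} with constant $C$ if
$$
\operatorname{dist}(T,\mathcal S)\le C\sup_{\|x\|\le1}\operatorname{dist}(Tx,\mathcal Sx)\qquad(T\in B(X,Y)).
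$$
If $\mathcal S$ consists of module homomorphisms, then $T$ is $\vr$-BP with $\vr$ equal to the supremum on the right. So Theorem \ref{t:main} shows that the right multiplications on $eX$ form a hyperreflexive algebra. For $L_p$ spaces the domain and the range may differ.

\begin{theorem}\label{t:Lp}
Let $M$ be semifinite and $1\le p,q\le\infty$. Every $\vr$-BP operator $T:L_p(M)\to L_q(M)$ is within $10^7\vr$ of a bounded left module homomorphism. Consequently, the space of these homomorphisms is hyperreflexive, with a constant independent of $M$, $p$ and $q$.
\end{theorem}

\begin{proof}
Suppose $p<\infty$ and $q>1$, so that $\cF$ is dense in $L_p(M)$ and in $L_{q'}(M)$. Take $\varphi$ from Lemma \ref{l:semi}, with $\kappa=8\vr$. Then $(y,x)\mapsto\varphi(yx)$ extends to a bounded bilinear functional on $L_{q'}(M)\times L_p(M)$. It has the form $\tau(ySx)$ for some $S:L_p(M)\to L_q(M)$. This $S$ is a module homomorphism, and $\|T-S\|\le8C_0\vr$.

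The remaining cases follow from Proposition \ref{p:comm}. If $p=\infty$, take $Sx=xT(1)$. If $q=1$ and $p<\infty$, choose $c\in L_{p'}(M)$ with $\tau(Tx)=\tau(xc)$, and take $Sx=xc$. Then $\tau(y(T-S)x)=\tau(yTx-T(yx))$ for $y\in M$, so $\|T-S\|\le8\vr$.
\end{proof}

The same method applies to derivations which are not known in advance to be commutators.

\begin{theorem}\label{t:der}
Let $M$ be semifinite, $e\in M$ a projection, and $1<p<\infty$. Let $N=eMe$ act on $eL_p(M)$ by left multiplication. Then every bounded derivation $\delta:N\to B(eL_p(M))$ has the form $\delta(a)=Sa-aS$, where $S\in B(eL_p(M))$ and $\|S\|\le C_0\|\delta\|$.
\end{theorem}

\begin{proof}
For $f\in\cP$, written as in \eqref{eq:frame}, define
$$T_fx=\sum_j\delta(xy_j)(x_j)\qquad(x\in e\cF).$$
This map is bounded from the operator norm to $L_p(M)$, and the derivation identity gives $T_f(ax)-aT_fx=\delta(a)(xf)$. Let $\varphi_f$ be given by Lemma \ref{l:semi}, with $\kappa=\|\delta\|$. The formula
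$$\tau(yS_fx)=\tau(yT_fx)-\varphi_f(yx)\qquad(y\in\cF e,\ x\in e\cF)$$
defines $S_f\in B(eL_p(M))$ with $\|S_f\|\le C_0\|\delta\|$. Moreover, $S_f(ax)-aS_fx=\delta(a)(xf)$. For each $x\in e\cF$ we have $xf=x$ once $f$ is large enough. Since $eL_p(M)$ is reflexive, the net $(S_f)$ has a cluster point $S$ in the weak operator topology, and this $S$ implements $\delta$.
\end{proof}

\begin{remark}
Take $M=N\,\overline\otimes\,B(\ell_2)$ and $e=1\otimes e_{11}$. Then $eL_2(M)=L_2(N)\otimes\ell_2$. In this case Theorems \ref{t:main} and \ref{t:der} say that the commutant of $N\otimes1$ is hyperreflexive, and that derivations of $N\otimes1$ into the operators on this Hilbert space are inner. These are the statements which also follow from the theorems announced in \cite{OAI}.
\end{remark}

\section{A counterexample for one-sided norms}\label{s:counter}

The definition of an $\vr$-BP operator involves only left multiplication, whereas the proof of Theorem \ref{t:multi} uses multiplication on both sides. The usual paradoxical decomposition of a free group shows that the second side is needed.

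\begin{proposition}\label{p:counter}
There is a reflexive Banach left module $E$ over $N=L(\mathbb F_\infty)$ with the following property. For every $\vr>0$, some $\vr$-BP contraction on $E$ has distance at least $1/2$ from all BP operators.
\end{proposition}

\begin{proof}
Let $H=\ell_2(\mathbb F_\infty)$, with basis $(\xi_g)$, and let $g_1,g_2,\dots$ be the free generators. Define $U_i\xi_g=\xi_{gg_i}$, and let $T_i$ be the projection onto the span of the reduced words ending in $g_i$. Then $U_i^*(1-T_i)U_i$ projects onto the span of the words ending in $g_i^{-1}$. Hence
\begin{equation}\label{eq:paradox}
\sum_iT_i\le1,\qquad\sum_iU_i^*(1-T_i)U_i\le1 .
\end{equation}

Fix $m$. Consider the module maps $J:H\to H^m$ of the two kinds
$$J\xi=(r_i\xi)_{i\le m}\qquad\text{and}\qquad J\xi=(r_iU_i\xi)_{i\le m},\qquad r_i=\pm1 .$$
Let $X_m$ and $Y_m$ be $H^m$ with the norms
$$
\|x\|_{X_m}=\inf\Big\{\sum_J\|\eta_J\|:x=\sum_JJ\eta_J\Big\},\qquad
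\|x\|_{Y_m}=\frac1m\max_J\|J^*x\| .
$$
These are left module norms equivalent to the Hilbert norm, and $\|x\|_{Y_m}\le m^{-1/2}\|x\|_{H^m}$. The operator $T=\operatorname{diag}(T_1,\dots,T_m):X_m\to Y_m$ is a contraction, because $\|J\|=\sqrt m$.

Put $\theta_J=0$ for $J$ of the first kind and $\theta_J=1$ for $J$ of the second. By \eqref{eq:paradox}, $\|(T-\theta_J)J\xi\|_{H^m}\le\|\xi\|$. If $f\in N$ is a projection and $x=fx=\sum_JJ\eta_J$, then
$$(1-f)Tx=\sum_J(1-f)(T-\theta_J)Jf\eta_J .$$
Thus $T$ is $m^{-1/2}$-BP.

Let $S=(S_{ij}):X_m\to Y_m$ be BP. For each $J$ we have
$$m^{-1}|\langle(T-S)J\xi_1,J\xi_1\rangle|\le\|T-S\|,$$
where $\xi_1$ corresponds to the identity of the group. Each $S_{ii}$ commutes with left translations, so $\langle S_{ii}\xi_{g_i},\xi_{g_i}\rangle=\langle S_{ii}\xi_1,\xi_1\rangle$. Let $\lambda$ be the mean of these numbers over $i\le m$. Averaging over the signs, for each of the two kinds of $J$, gives $|\lambda|\le\|T-S\|$ and $|1-\lambda|\le\|T-S\|$. Hence $\|T-S\|\ge1/2$.

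Let $E$ be the $\ell_2$-sum of all the spaces $X_m$ and $Y_m$, and extend each $T$ by zero. A block of a BP operator on $E$ is again BP, so these extensions have the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGV} J. Alaminos, J. Extremera, M. L. C. Godoy, and A. R. Villena,
Hyperreflexivity of the space of module homomorphisms between non-commutative $L^p$-spaces.
arXiv:2004.11032.

\bibitem{Chr77} E. Christensen,
Perturbations of operator algebras II.
\emph{Indiana Univ. Math. J.} 26 (1977), 891--904.

\bibitem{Chr82} E. Christensen,
Extensions of derivations II.
\emph{Math. Scand.} 50 (1982), 111--122.

\bibitem{DP} P. G. Dodds and B. de Pagter,
Normed K\"othe spaces: a non-commutative viewpoint.
\emph{Indag. Math.} 25 (2014), 206--249.

\bibitem{DPS} P. G. Dodds, B. de Pagter, and F. A. Sukochev.
\emph{Noncommutative integration and operator theory}.
Birkh\"auser, Cham, 2023.

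\bibitem{Ele} G. K. Eleftherakis,
Hyperreflexivity and tensor products.
arXiv:2612.23201.

\bibitem{Ha83} U. Haagerup,
Solution of the similarity problem for cyclic representations of $C^*$-algebras.
\emph{Ann. of Math.} 118 (1983), 215--240.

\bibitem{Ha85} U. Haagerup,
The Grothendieck inequality for bilinear forms on $C^*$-algebras.
\emph{Adv. Math.} 56 (1985), 93--116.

\bibitem{HP} U. Haagerup and G. Pisier,
Bounded linear operators between $C^*$-algebras.
\emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem{IPP} A. Ioana, J. Peterson, and S. Popa,
Amalgamated free products of weakly rigid factors and calculation of their symmetry groups.
\emph{Acta Math.} 200 (2008), 85--153.

\bibitem{Kir} E. Kirchberg,
The derivation problem and the similarity problem are equivalent.
\emph{J. Operator Theory} 36 (1996), 59--62.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri.
\emph{Classical Banach spaces II}.
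Springer-Verlag, Berlin, 1979.

\bibitem{OT} T. Oikhberg and P. Tradacete,
Almost band preservers.
\emph{Positivity} 21 (2017), 1393--1423. Numbering follows the arXiv version of October 2016.

\bibitem{OAI} OpenAI,
Kadison's similarity theorem through uniform derivation estimates.
Preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Popa} S. Popa,
Independence properties in subalgebras of ultraproduct II$_1$ factors.
\emph{J. Funct. Anal.} 266 (2014), 5818--5846. arXiv:1308.3982.

\bibitem{Tak} M. Takesaki.
\emph{Theory of operator algebras I}.
Springer-Verlag, New York, 1979.

\end{thebibliography}

\end{document}
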